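\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\bind}{\mathbin{\gg\!=}}
\newcommand{\ret}[1]{\mathsf{return}\ #1}
\newcommand{\seq}[2]{#1\ \mathsf{to}\ x.#2}
\newcommand{\Val}{\mathcal{V}_0}
\newcommand{\R}{\mathrel{\mathcal{R}}}
\newcommand{\Q}{\mathrel{\mathcal{S}}}
\newcommand{\Qc}{\mathrel{\mathcal{S}^c}}
\newcommand{\ext}{\vartriangleleft}
\newcommand{\G}[1]{\mathrel{\Gamma{#1}}}

\begin{document}

\title{Effectful Applicative Bisimilarity:\\
Closed Values, Environments, and a Single Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
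Dal Lago, Gavazzo and Levy proved that applicative similarity is a
precongruence in call-by-value $\lambda$-calculi whose algebraic effects are
described by a monad and a suitable relator. We give a simpler proof, in the
same generality. Howe's extension on open terms is replaced by a relation on
closed values generated by one rule. The substitutivity lemma disappears, and
what remains is an induction on the depth of evaluation in which only
application needs an argument. Soundness of similarity and bisimilarity for the
contextual preorder and equivalence follows.
\end{abstract}

\section{Introduction}

An equivalence between programs supports compositional reasoning only if it is
preserved by the constructs of the language. Contextual equivalence has this
property by definition, but individual instances of it are hard to establish.
Abramsky's applicative bisimilarity~\cite{Abramsky} has the opposite profile.
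Two functions are compared just by feeding them the same arguments, and the
difficulty lies in showing that the resulting relation is a congruence.

The standard tool for this task is Howe's method~\cite{Howe,PittsHowe}. Dal Lago,
Gavazzo and Levy~\cite{DGL} carried it out for algebraic effects in general,
with a monad describing the effects and a relator describing how they are
observed. Their main theorem says that applicative similarity is a
precongruence, and is therefore contained in the contextual preorder. The proof
extends similarity to an auxiliary relation on open terms and values, with one
rule for each of the six constructs of the calculus. This relation is shown to
be compatible, to contain similarity, and to be closed under substitution of
related values. A Key Lemma, which inverts a rule at every step of evaluation,
then shows it to be a simulation. Later treatments of $\lambda$-calculi by
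Howe's method keep this
architecture~\cite{Gavazzo,SimpsonVoorneveld,HirschowitzLafont}.

How much of it does the theorem require? Call-by-value evaluation of a closed
term never goes under an abstraction, and it substitutes only closed values.
Must the auxiliary relation mention open terms at all? Must it even relate
terms, as opposed to values?

We show that it need do neither. We compare \emph{one} term under \emph{two}
environments, and define an auxiliary relation only for the closed values stored
in those environments. It has a single rule. Substituting a value now amounts to
extending an environment, so there is no substitutivity lemma to prove, and no
induction on terms or on derivations. The core of the proof is
Section~\ref{sect:key}, about one page long. We obtain Theorems~1 and~2
of~\cite{DGL} with no additional hypothesis and without using any lemma of that
paper. One idea of Howe's is retained, namely composing with similarity on the
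right only. Section~\ref{sect:related} details this debt and others.

\section{On Running One Term in Two Environments}

Write $M\rho$ for the result of replacing the free variables of $M$ by the closed
values that the environment $\rho$ assigns to them. Compatibility of similarity
$\precsim$ comes down to the following statement: if $\rho$ and $\theta$ are
pointwise similar, then $M\rho\precsim M\theta$.

An attempt to prove it by induction on the evaluation of $M\rho$ meets two kinds
of pairs of values. Returning an abstraction produces $(\lambda x.N)\rho$ and
$(\lambda x.N)\theta$, which share their code but are not yet known to be
similar. Looking up a variable produces $\rho(y)$ and $\theta(y)$, which are
similar but may have unrelated code. Either pair can be stored in the
environments and called later.

We therefore consider pairs obtained by two moves in a fixed order. \emph{First}
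keep the code and pass to a related environment. \emph{Then} pass to a similar
value. When such a pair is called, the induction hypothesis handles the first
move, since both sides run the same body. The definition of similarity handles
the second. The order matters because the induction hypothesis needs a bound on
the evaluation of the left-hand side, and similarity does not preserve such
bounds.

\section{Monads and Relators: Some Preliminaries}

The setting is that of~\cite{DGL}. Fix a signature $\Sigma$ of operation symbols
of finite arity, and a monad $T$ on sets with unit $\eta$ and bind operator
$\bind$. Each $TX$ carries a partial order $\sqsubseteq$ with a least element
$\bot$ and least upper bounds of $\omega$-chains. Each $k$-ary $\sigma\in\Sigma$
is interpreted by a continuous map $\sigma^T:(TX)^k\to TX$. The operator $\bind$
is continuous in both arguments, functions being ordered pointwise.

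We write $\mathcal R^c$ for the converse of a relation, and
$\mathcal R;\mathcal S$ for composition in diagrammatic order.

\begin{definition}\label{def:relator}
A \emph{relator} $\Gamma$ sends each relation $\mathcal R\subseteq X\times Y$ to
a relation $\Gamma\mathcal R\subseteq TX\times TY$ in such a way that:
\begin{align}
&{=_{TX}}\subseteq\Gamma({=_X});\tag{Id}\label{Id}\\
&\Gamma\mathcal R;\Gamma\mathcal S\subseteq\Gamma(\mathcal R;\mathcal S);
  \tag{Comp}\label{Comp}\\
&\mathcal R\subseteq\mathcal S\implies\Gamma\mathcal R\subseteq\Gamma\mathcal S;
  \tag{Mon}\label{Mon}\\
&x\R y\implies\eta(x)\G{\R}\eta(y);\tag{Unit}\label{Unit}\\
&u\G{\R}v\ \wedge\ \bigl(\forall x,y.\ x\R y\Rightarrow f(x)\G{\Q}g(y)\bigr)
  \implies(u\bind f)\G{\Q}(v\bind g);\tag{Bind}\label{Bind}\\
&(\forall i.\ u_i\G{\R}v_i)\implies
  \sigma^T(u_1,\dots,u_k)\G{\R}\sigma^T(v_1,\dots,v_k).\tag{Op}\label{Op}
\end{align}
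It is \emph{inductive} if moreover, for every $v$ and every $\omega$-chain
$(u_n)_n$:
\begin{align}
&\bot\G{\R}v;\tag{Bot}\label{Bot}\\
&(\forall n.\ u_n\G{\R}v)\implies\textstyle\bigsqcup_n u_n\G{\R}v.
  \tag{Lub}\label{Lub}
\end{align}
\end{definition}

These are the standing assumptions of~\cite{DGL} on a relator for $T$ that is
inductive and respects $\Sigma$. The one exception is an axiom on inverse images,
called Rel-3 there, which we omit because we never use it.

\section{The Calculus and Its Evaluation}

Terms and values, taken up to $\alpha$-equivalence, are given by
\[
M,N::=\ret V\mid VW\mid\seq MN\mid\sigma(M_1,\dots,M_k),
\qquad V,W::=x\mid\lambda x.M .
\]
The set of closed values is $\Val$. All its elements are abstractions.

An \emph{environment} $\rho$ is a map from a finite set of variables to $\Val$.
Simultaneous substitution is written $M\rho$ or $V\rho$, and $\rho[x\mapsto U]$
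is the extension of $\rho$ to a new variable $x$. Bound variables are always
chosen outside the domains of the environments at hand. Substitution commutes
with the constructs of the calculus and, since environments contain only closed
values,
\[
(M\rho)[x:=U]=M\rho[x\mapsto U].
\]
We use this identity silently. For a relation $\mathcal R$ on $\Val$, the
notation $\rho\R\theta$ means that $\rho$ and $\theta$ have the same domain and
that $\rho(y)\R\theta(y)$ for every $y$ in it.

\begin{definition}
The \emph{approximants} $M^{(n)}\in T\Val$ of a closed term $M$ are given by
$M^{(0)}=\bot$ and
\begin{align*}
(\ret V)^{(n+1)}&=\eta(V);\\
((\lambda x.M)V)^{(n+1)}&=(M[x:=V])^{(n)};\\
(\seq MN)^{(n+1)}&=M^{(n)}\bind\bigl(U\mapsto(N[x:=U])^{(n)}\bigr);\\
\sigma(M_1,\dots,M_k)^{(n+1)}&=\sigma^T(M_1^{(n)},\dots,M_k^{(n)}).
\end{align*}
The \emph{evaluation} of $M$ is $\sem M=\bigsqcup_n M^{(n)}$.
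\end{definition}

These clauses are the big-step rules of~\cite{DGL}, written as equations.

\begin{lemma}\label{lem:eval}
The approximants of a closed term form a chain, and
\begin{align*}
\sem{\ret V}&=\eta(V),&
\sem{\seq MN}&=\sem M\bind\bigl(U\mapsto\sem{N[x:=U]}\bigr),\\
\sem{(\lambda x.M)V}&=\sem{M[x:=V]},&
\sem{\sigma(M_1,\dots,M_k)}&=\sigma^T(\sem{M_1},\dots,\sem{M_k}).
\end{align*}
\end{lemma}
\begin{proof}
Since $\bind$ and $\sigma^T$ are monotone, induction on $n$ gives
$M^{(n)}\sqsubseteq M^{(n+1)}$ for all $M$. For the equations, take least upper
bounds in the defining clauses and use continuity.
\end{proof}

\section{Similarity, Compatibility and the Contextual Preorder}
\label{sect:sim}

In this section $\Gamma$ is any relator, not necessarily inductive.

\begin{definition}
An \emph{applicative $\Gamma$-simulation} consists of a relation
$\mathcal R_\Lambda$ on closed terms and a relation $\mathcal R_{\mathcal V}$ on
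closed values such that:
\begin{itemize}
\item $M\mathrel{\mathcal R_\Lambda}N$ implies
  $\sem M\G{\mathcal R_{\mathcal V}}\sem N$;
\item $V\mathrel{\mathcal R_{\mathcal V}}W$ implies
  $VU\mathrel{\mathcal R_\Lambda}WU$ for all $U\in\Val$.
\end{itemize}
\emph{Similarity} is the largest applicative $\Gamma$-simulation. Both of its
components are written $\precsim$.
\end{definition}

It is convenient to eliminate the first component. Call a relation $\mathcal R$
on $\Val$ a \emph{value simulation} if $V\R W$ implies
$\sem{VU}\G{\R}\sem{WU}$ for all $U\in\Val$.

\begin{lemma}\label{lem:sim}
The following hold:
\begin{enumerate}
\item On values, $\precsim$ is the largest value simulation. On terms,
  $M\precsim N$ iff $\sem M\G{\precsim}\sem N$.
\item Both components of $\precsim$ are preorders.
\item If $VU\precsim WU$ for all $U\in\Val$, then $V\precsim W$.
\end{enumerate}
\end{lemma}
\begin{proof}
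By~\eqref{Mon}, the union $\mathcal S$ of all value simulations is a value
simulation. Pairing it with $\{(M,N)\mid\sem M\G{\Q}\sem N\}$ gives an
applicative simulation. This one is the largest, because the value component of
any applicative simulation is a value simulation. This proves point~1.
Equality is a value simulation by~\eqref{Id}, and value simulations compose
by~\eqref{Comp}. So $\precsim$ is a preorder on values, and then also on terms
by~\eqref{Id}, \eqref{Comp} and~\eqref{Mon}. For point~3,
${\precsim}\cup\{(V,W)\}$ is a value simulation by~\eqref{Mon}.
\end{proof}

An \emph{open relation} is a set of judgments $\bar x\vdash M\R N$ and
$\bar x\vdash V\R W$, where the finite set $\bar x$ contains the free variables
of both sides. Relations on closed terms and values, such as similarity, are
regarded as open relations through their \emph{open extension}. In it,
$\bar x\vdash M\R N$ holds iff $M\rho\R N\rho$ for every $\rho$ with domain
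$\bar x$, and likewise for values.

\begin{definition}
An open relation $\mathcal R$ is \emph{compatible} if the following hold, where
$x\notin\bar x$:
\begin{align}
&y\in\bar x\implies\bar x\vdash y\R y;\tag{C1}\label{C1}\\
&\bar x,x\vdash M\R N\implies\bar x\vdash\lambda x.M\R\lambda x.N;
  \tag{C2}\label{C2}\\
&\bar x\vdash V\R W\implies\bar x\vdash\ret V\R\ret W;\tag{C3}\label{C3}\\
&\bar x\vdash V\R V'\ \wedge\ \bar x\vdash W\R W'\implies
  \bar x\vdash VW\R V'W';\tag{C4}\label{C4}\\
&\bar x\vdash M\R M'\ \wedge\ \bar x,x\vdash N\R N'\implies
  \bar x\vdash(\seq MN)\R(\seq{M'}{N'});\tag{C5}\label{C5}\\
&(\forall i.\ \bar x\vdash M_i\R N_i)\implies
  \bar x\vdash\sigma(M_1,\dots,M_k)\R\sigma(N_1,\dots,N_k).\tag{C6}\label{C6}
\end{align}
A compatible preorder is a \emph{precongruence}, and a compatible equivalence is
a \emph{congruence}. Let $\mathcal U=\Val\times\Val$. The relation $\mathcal R$
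is \emph{$\Gamma$-preadequate} if $\emptyset\vdash M\R N$ implies
$\sem M\G{\mathcal U}\sem N$. The \emph{contextual preorder} $\leq_\Gamma$ is the
union of all compatible $\Gamma$-preadequate relations.
\end{definition}

The six clauses reduce to one statement about environments.

\begin{lemma}\label{lem:criterion}
Similarity is a precongruence provided that
\begin{equation}
\rho\precsim\theta\implies M\rho\precsim M\theta\tag{Env}\label{Env}
\end{equation}
for every term $M$ whose free variables lie in the domain of $\rho$.
\end{lemma}
\begin{proof}
The open extension of a preorder is a preorder, which also gives~\eqref{C1}. For
the other clauses, fix $\rho$ with domain $\bar x$, and use
Lemma~\ref{lem:eval} to compute evaluations. Clauses~\eqref{C3} and~\eqref{C6}
are then instances of~\eqref{Unit} and~\eqref{Op}. Clause~\eqref{C4}
is~\eqref{Env} for the term $yz$.

For~\eqref{C2}, the premise gives $M\rho[x\mapsto U]\precsim N\rho[x\mapsto U]$
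for all $U\in\Val$. These terms have the same evaluations as
$((\lambda x.M)\rho)U$ and $((\lambda x.N)\rho)U$, so Lemma~\ref{lem:sim}(3)
applies.

For~\eqref{C5}, if $A\precsim B$ then~\eqref{Env} and the second premise give
\[
N\rho[x\mapsto A]\precsim N\rho[x\mapsto B]\precsim N'\rho[x\mapsto B].
\]
Combine this with $\sem{M\rho}\G{\precsim}\sem{M'\rho}$ using~\eqref{Bind}.
\end{proof}

\section{The One-Rule Extension and Its Soundness}\label{sect:key}

From now on $\Gamma$ is inductive. Let $\mathcal R$ be a preorder on $\Val$ that
is a value simulation. The main theorem needs only the case of similarity.

\begin{definition}
The \emph{extension} $\ext$ of $\mathcal R$ is the least relation on $\Val$
closed under the rule
\begin{equation}
\frac{\rho\ext\theta\qquad(\lambda x.N)\theta\R W}{(\lambda x.N)\rho\ext W}
\tag{Ext}\label{Ext}
\end{equation}
where the domain of $\rho$ contains the free variables of $\lambda x.N$.
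\end{definition}

As with any inductive definition, every pair in $\ext$ is the conclusion of an
instance of~\eqref{Ext} whose premises hold. Using this fact is called
\emph{inverting} the rule.

\begin{lemma}\label{lem:ext}
The following hold:
\begin{enumerate}
\item $\mathcal R\subseteq{\ext}$.
\item ${\ext};\mathcal R\subseteq{\ext}$.
\item If $\rho\ext\theta$, then $V\rho\ext V\theta$ for every value $V$ whose
  free variables lie in the domain of $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
For point~1, apply~\eqref{Ext} with empty environments. For point~2,
invert~\eqref{Ext} and use transitivity of $\mathcal R$ in its second premise.
Point~3 is the hypothesis when $V$ is a variable, and follows from~\eqref{Ext}
and reflexivity of $\mathcal R$ when $V$ is an abstraction.
\end{proof}

\begin{lemma}[Key Lemma]\label{lem:key}
If $\rho\ext\theta$, then $\sem{M\rho}\G{\ext}\sem{M\theta}$ for every term $M$
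whose free variables lie in the domain of $\rho$.
\end{lemma}
\begin{proof}
By~\eqref{Lub}, it suffices to show that
\[
(M\rho)^{(n)}\G{\ext}\sem{M\theta}.
\]
We use induction on $n$, for all $M$, $\rho$ and $\theta$ at once. The case $n=0$
is~\eqref{Bot}. For $n+1$ we distinguish the forms of $M$, unfolding the left
side by the definition of approximants and the right side by
Lemma~\ref{lem:eval}.
\begin{description}
\item[Case $\ret V$.] Use Lemma~\ref{lem:ext}(3) and~\eqref{Unit}.

\item[Case $\sigma(M_1,\dots,M_k)$.] Use the induction hypothesis for each $M_i$,
and then~\eqref{Op}.

\item[Case $\seq LN$.] The induction hypothesis gives
$(L\rho)^{(n)}\G{\ext}\sem{L\theta}$. Whenever $A\ext B$, we have
$\rho[x\mapsto A]\ext\theta[x\mapsto B]$, so it also gives
$(N\rho[x\mapsto A])^{(n)}\G{\ext}\sem{N\theta[x\mapsto B]}$. Conclude
by~\eqref{Bind}.

\item[Case $VW$.] Put $A=W\rho$ and $B=W\theta$. By Lemma~\ref{lem:ext}(3),
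$V\rho\ext V\theta$ and $A\ext B$. Inverting~\eqref{Ext} on the first pair yields
an abstraction $\lambda x.N$ and environments $\rho'\ext\theta'$ such that
\[
V\rho=(\lambda x.N)\rho'\qquad\text{and}\qquad(\lambda x.N)\theta'\R V\theta .
\]
Since $\rho'[x\mapsto A]\ext\theta'[x\mapsto B]$, we obtain
\begin{align*}
((VW)\rho)^{(n+1)}&=(N\rho'[x\mapsto A])^{(n)}\\
&\G{\ext}\sem{N\theta'[x\mapsto B]}&&\text{(induction hypothesis)}\\
&=\sem{((\lambda x.N)\theta')B}&&\text{(Lemma~\ref{lem:eval})}\\
&\G{\R}\sem{(V\theta)B}&&\text{($\mathcal R$ is a value simulation)}\\
&=\sem{(VW)\theta}.
\end{align*}
Finally,
$\Gamma{\ext};\Gamma\mathcal R\subseteq\Gamma({\ext};\mathcal R)
\subseteq\Gamma{\ext}$
by~\eqref{Comp}, \eqref{Mon} and Lemma~\ref{lem:ext}(2).\qedhere
\end{description}
\end{proof}

\begin{corollary}\label{cor:sim}
The relation $\ext$ is a value simulation.
\end{corollary}
\begin{proof}
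Given $V\ext W$ and $U\in\Val$, apply the Key Lemma to the term $yU$ and the
environments $\{y\mapsto V\}$ and $\{y\mapsto W\}$.
\end{proof}

\begin{theorem}\label{thm:main}
Similarity is a precongruence, and it is contained in the contextual preorder
$\leq_\Gamma$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sim}, we may take $\mathcal R$ to be $\precsim$ on values. Then
${\precsim}\subseteq{\ext}$ by Lemma~\ref{lem:ext}(1), and
${\ext}\subseteq{\precsim}$ by Corollary~\ref{cor:sim}. The two relations being
equal, the Key Lemma is exactly~\eqref{Env}. So similarity is a precongruence by
Lemma~\ref{lem:criterion}. It is $\Gamma$-preadequate by~\eqref{Mon}, and hence
contained in $\leq_\Gamma$.
\end{proof}

\begin{remark}
In general $\ext$ differs from the restriction of Howe's extension to closed
values, since it never alters code under a binder. Take the applicative
simulation that relates equal values, and terms with equal evaluations. The
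relation $\ext$ built from its value component is equality. Its Howe extension
relates $\lambda y.\ret y$ to $\lambda y.(\lambda x.\ret x)y$. Such changes of
code are what make a substitutivity lemma necessary in Howe's method.
\end{remark}

\section{Two-way Similarity, Bisimilarity and Contextual Equivalence}

Let $\Gamma^c\mathcal R=(\Gamma(\mathcal R^c))^c$ and
$\Delta\mathcal R=\Gamma\mathcal R\cap\Gamma^c\mathcal R$. Each of the six axioms
from~\eqref{Id} to~\eqref{Op} holds for $\Gamma^c$, being the same axiom for
$\Gamma$ with the two sides exchanged. Each is also preserved by intersection. So
$\Delta$ is a relator, though not necessarily an inductive one, and
Section~\ref{sect:sim} applies to it. By construction,
$\Delta(\mathcal R^c)=(\Delta\mathcal R)^c$.

\begin{definition}
\emph{Two-way similarity} $\simeq$ is ${\precsim}\cap{\precsim}^c$.
\emph{Bisimilarity} $\sim$ is the largest applicative $\Delta$-simulation.
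\emph{Contextual equivalence} $\equiv_\Gamma$ is $\leq_\Delta$.
\end{definition}

The converse of an applicative $\Delta$-simulation is again one. Together with
Lemma~\ref{lem:sim}(2), this shows that $\sim$ is an equivalence.

\begin{theorem}[Soundness]\label{thm:sound}
Two-way similarity is a congruence, and
${\sim}\subseteq{\simeq}\subseteq{\equiv_\Gamma}$.
\end{theorem}
\begin{proof}
Converse and intersection commute with open extension and preserve
compatibility. So $\simeq$ is a congruence by Theorem~\ref{thm:main}. If
$M\simeq N$ for closed terms, then $\sem M\G{\mathcal U}\sem N$ and
$\sem N\G{\mathcal U}\sem M$. As $\mathcal U=\mathcal U^c$, the relation $\simeq$
is $\Delta$-preadequate, and thus contained in $\equiv_\Gamma$. Finally, $\sim$
is a symmetric applicative $\Gamma$-simulation, so ${\sim}\subseteq{\simeq}$.
\end{proof}

This completes the proof of the two theorems of~\cite{DGL}. The same Key Lemma
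also shows that bisimilarity is itself a congruence, by Howe's transitive closure
argument~\cite{Howe,PittsHowe}.

\begin{proposition}
Bisimilarity is a congruence.
\end{proposition}
\begin{proof}
Take $\mathcal R$ to be $\sim$ on values, which is a preorder and a value
simulation for $\Gamma$. Let $\mathcal S$ be the transitive closure of its
extension $\ext$. By Corollary~\ref{cor:sim}, \eqref{Comp} and~\eqref{Mon},
$\mathcal S$ is a value simulation for $\Gamma$. Since $\ext$ is reflexive and
environments are finite, $\theta\Q\rho$ implies that $\theta$ and $\rho$ are
joined by a finite $\ext$-chain of environments. Lemma~\ref{lem:ext}(3) then
gives $V\theta\Q V\rho$.

It follows that $\mathcal S^c$ is closed under~\eqref{Ext}. Indeed, if
$\rho\Qc\theta$ and $(\lambda x.N)\theta\sim W$, then
$W\sim(\lambda x.N)\theta\Q(\lambda x.N)\rho$, so $W\Q(\lambda x.N)\rho$. Hence
${\ext}\subseteq\mathcal S^c$, and by transitivity
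$\mathcal S\subseteq\mathcal S^c$. A symmetric value simulation for $\Gamma$ is a
value simulation for $\Delta$, so
${\sim}\subseteq{\ext}\subseteq\mathcal S\subseteq{\sim}$ on values.

For $\rho\sim\theta$, the Key Lemma now gives
$\sem{M\rho}\G{\sim}\sem{M\theta}$ and $\sem{M\theta}\G{\sim}\sem{M\rho}$. This
is~\eqref{Env} for $\Delta$, and Lemma~\ref{lem:criterion} concludes.
\end{proof}

\section{Related Work}\label{sect:related}

The theorems, the calculus and the axioms on relators are due to Dal Lago,
Gavazzo and Levy~\cite{DGL}, as is the use of~\eqref{Bot} and~\eqref{Lub} to
reason on approximants of the left-hand term only. Composing with similarity on
the right, and the overall plan of showing that an auxiliary relation is a
simulation, are due to Howe~\cite{Howe}. Our proof is a reduced form of his
method. Figure~\ref{fig:compare} shows what has been removed. The one task added
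is Lemma~\ref{lem:criterion}, which takes the place of the proof that Howe's
extension is compatible. In~\cite{DGL}, that proof and the proof of
substitutivity are referred to~\cite{DSA}.

\begin{figure}[ht]
\centering
\begin{tabular}{l|l|l}
&Proof in~\cite{DGL}&This proof\\\hline
Auxiliary relation is on&open terms and open values&closed values\\
Rules defining it&six&one\\
Its reflexivity&induction on terms&one use of the rule\\
Its substitutivity&separate inductive lemma&not needed\\
Rules inverted in the Key Lemma&five&one\\
Cases that compose with similarity&four&one
\end{tabular}
\caption{The Two Proofs Compared.}\label{fig:compare}
\end{figure}

The other proofs for effectful $\lambda$-calculi that we know of also use Howe's
extension on open terms. This is so for Simpson and Voorneveld's treatment
through modalities~\cite{SimpsonVoorneveld}, which covers bisimilarity too, and
for Gavazzo's quantitative one~\cite{Gavazzo}. Hirschowitz and
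Lafont~\cite{HirschowitzLafont} prove the required substitution properties once
for a whole class of languages. Momigliano, Pientka and Thibodeau~\cite{MPT}
discuss the challenge that open terms pose for mechanisation.

The closest argument we know is that of Urbat, Tsampas, Goncharov, Milius and
Schr\"oder for deterministic combinatory languages~\cite[Section~III]{Urbat}.
Those languages have no binders, so Howe's closure is a relation on closed terms,
with a clause for every constructor. One can read an abstraction with $k$ free
variables as a $k$-ary constructor, as in lambda lifting~\cite{Johnsson}.
Then~\eqref{Ext} is Howe's clause for these constructors. Our observation is that
this clause alone suffices, and that it can be used in the effectful
$\lambda$-calculus directly, with no translation and no clauses for terms.

The statement of our Key Lemma has the familiar shape of the fundamental lemma of
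logical relations. Pitts~\cite{PittsLR} derives congruence of applicative
similarity in a deterministic setting from a logical relation between a domain
model and syntax. Goncharov, Milius, Tsampas and Urbat~\cite{GMTU} prove
congruence of step-indexed logical relations abstractly. The relation $\ext$
needs neither a domain equation nor step indices. Filling a common context with
related values is also central to Lassen's relational reasoning~\cite{Lassen},
and to the bisimulations of Koutavas and Wand~\cite{KW} and of Sangiorgi,
Kobayashi and Sumii~\cite{SKS}. The last two strengthen the simulation clause by
testing functions on related arguments, whereas we keep Abramsky's clause.

\section{Conclusion}

Precongruence of effectful applicative similarity follows from one rule on closed
values and one induction on the depth of evaluation. Returning, sequencing and
performing an operation each match an axiom on relators, and the simulation
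property enters the induction only when a function is called. The argument relies
on the fact that evaluation substitutes closed values and stops at abstractions.
We have not examined whether a similar rule is enough for calculi that evaluate
under binders, or for the quantitative setting of~\cite{Gavazzo}.

\end{document}
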